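# Recognition by element orders for almost simple linear and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an almost simple group with socle $L=L_n(q)$ or $U_n(q)$, where $n\ge 28$. We determine when only finitely many finite groups have the same set of element orders as $A$, and prove that in this case they are all almost simple with socle $L$. If $n-1$ is not a power of the characteristic, this happens exactly when $A$ contains no outer diagonal automorphisms.

## 1. Introduction

At first sight the orders of elements say little about a finite group. Forty years of work have shown that for a nonabelian simple group they say almost everything. This paper deals with the next class, the almost simple groups.

The *spectrum* $\omega(G)$ of a finite group $G$ is its set of element orders. Two groups are *isospectral* if they have the same spectrum, and $h(G)$ counts the finite groups isospectral to $G$ up to isomorphism. A nontrivial abelian normal subgroup forces $h(G)=\infty$, see [15]. For other groups, the first question is whether $h(G)$ is finite.

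Write $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$. Vasil'ev [20] proved that for $n\ge45$ every group isospectral to $L=L_n^\varepsilon(q)$ is almost simple with socle $L$. Building on [7], [18] and other papers, Grechkoseeva, Staroletov and Vasil'ev [8] extended this to all $n$, with listed exceptions in dimensions at most $5$. They then settled the problem for all simple groups [9]. The earlier history is told in [6].

Much less is known for almost simple groups. The results known to me concern particular families: the groups $PGL_2(q)$ [3], symmetric groups (see [13]), groups with abelian Sylow $2$-subgroups [25], and groups isospectral to their socles [5].

The theory for simple groups of Lie type starts from an odd prime $r$ with $2r\notin\omega(L)$, which leaves room for only one nonabelian composition factor [19]. This fails for almost simple groups. If $n-1$ is not a power of the characteristic, then every element order of $PGL_n^\varepsilon(q)$ that is maximal under divisibility is a multiple of $(n,q-\varepsilon)$, by [2]. For example, $PGL_{30}(31)$ is isospectral to $PGL_{30}(31)\times A_5\times\dots\times A_5$.

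We show that for $n\geq 28$ diagonal automorphisms are the only source of such examples. For $L\le A\le\operatorname{Aut}L$, put
$$A_0=A\cap PGL_n^\varepsilon(q),\qquad d_A=|A_0:L|.$$

**Theorem 1.** *Let $L=L_n^\varepsilon(q)$, where $n\ge28$ and $q$ is a power of a prime $p$, and let $L\le A\le \operatorname{Aut}L$.*

1. *If $d_A=1$, then $h(A)<\infty$.*
2. *If $d_A>1$ and $n-1$ is not a power of $p$, then $h(A)=\infty$.*
3. *If $n=p^t+1$, then $h(A)=\infty$ if and only if $c_r\,r\,p^{t+1}\in\omega(A)$ for some prime $r$ dividing $d_A$. Here $c_r=1$ unless $p=2$ and $A/A_0$ is noncyclic. In that case $c_r$ is the $2$-part of the order of the centralizer in $A/A_0$ of the subgroup of order $r$ of $A_0/L$.*

*Whenever $h(A)<\infty$, every finite group isospectral to $A$ is almost simple with socle isomorphic to $L$.*

**Remark 1.1.** If $(n,q-\varepsilon)=1$, then $h(A)<\infty$ for every $A$. If $L<A\le PGL_n^\varepsilon(q)$, then $h(A)<\infty$ if and only if $n-1$ is a power of $p$.

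**Remark 1.2.** When $h(A)$ is finite, it equals the number of conjugacy classes of subgroups of $\operatorname{Out}L$ whose preimages have spectrum $\omega(A)$. We do not tabulate these numbers.

Theorem 1 is derived from a structure theorem that does not require equality of spectra.

**Theorem 2.** *Let $L$ and $A$ be as in Theorem 1, and let $G$ be a finite group with*
$$\omega(L)\subseteq\omega(G)\subseteq\omega(A).$$
*Then $G$ has a quasisimple normal subgroup $E$ such that $E/Z(E)\simeq L$ and the exponent of $C_G(E)$ divides $d_A$. In particular, if $d_A=1$, then $G$ is almost simple with socle isomorphic to $L$.*

The example above shows that the bound on the exponent is attained. Taking $A=L$ recovers the almost recognizability proved in [8] for $n\ge28$. Our proof does not use that result.

Several ingredients have precedents.

- The coclique argument is Vasil'ev's [19].
- The use of parabolic subgroups to control normal subgroups follows [20], [23].
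- Estimates for the primitive divisors that a composition factor has in excess, and comparison of characteristics through orders $prs$, are in the spirit of [20], [18], [7]. Full prime powers are used against field automorphisms in [7].
- Modules are treated by the methods of Mazurov [14] and Zavarnitsine [24], and cosets by Shintani descent as in [5].

The dimensions $n\le27$ are not covered here. Some lower bound on $n$ is necessary, since $h(U_5(2))=\infty$.

## 2. Preliminaries

All groups are finite. We write $(a)_r$ for the $r$-part of an integer $a$, $\exp_r(G)$ for the $r$-part of the exponent of $G$, and $\pi(G)$ for the set of primes dividing $|G|$. Distinct primes $r,s$ are *adjacent* in $G$ if $rs\in\omega(G)$. A *coclique* is a set of pairwise nonadjacent primes in $\pi(G)$, and $t(G)$ is the largest size of a coclique.

For an odd prime $r$ not dividing $a$, let $e(r,a)$ be the order of $a$ modulo $r$. Let $R_i(a)$ be the set of odd primes with $e(r,a)=i$, and let $k_i(a)$ be the largest divisor of $a^i-1$ composed of these primes. We freely use that $(a^i-1)_r=(i)_r(a-1)_r$ for odd $r\mid a-1$, and that Euler's function satisfies $i\le2\varphi(i)^2$.

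**Lemma 2.1.** *Let $|a|\ge2$, $i\ge5$, $i\ne6$, and let $r$ be the largest prime divisor of $i$. Then*
$$k_i(a)>|a|^{\varphi(i)/2}\quad\text{and}\quad k_i(a)>(|a|-1)|a|^{\varphi(i)-1}/r.$$

*Proof.* See [20, Lemma 1.5] and [11, Theorems 3.4 and 3.6]. ∎

If $y=\tau u$, where $\tau=\pm$ and $u$ is a prime power, we write $GL_m(y)$ for $GL_m^\tau(u)$, and similarly $SL_m(y)$, $PGL_m(y)$, $L_m(y)$.

Let $S$ be a simple classical group over a field of order $u$ and characteristic $v$, and let $\widehat S$ be its group of inner-diagonal automorphisms. Let $m=\operatorname{prk}S$ be the dimension if $S$ is linear or unitary, and the untwisted Lie rank otherwise. A *block of size $j$* is the number $|y^j-1|$ if $S=L_m(y)$, and either of the numbers $u^j\pm1$ otherwise.

Maximal tori of $\widehat S$ correspond to lists of blocks of total size $m$, see [21, §1]. The only restriction is that for $S=O_{2m}^\pm(u)$ the parity of the number of blocks $u^j+1$ is prescribed. If $S=L_m(y)$, the torus is the direct product of cyclic groups of these orders, modulo the $|y-1|$ scalars. Otherwise its order is the product of the blocks. It meets $S$ in a subgroup of index $|\widehat S:S|$, which is $(m,y-1)$ in the first case and divides $4$ in the second.

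Call a prime $s$ *ordinary* if $s\ne2,v$ and, in the case $S=L_m(y)$, $s\nmid y-1$. Let $B(s)$ be the block of least size divisible by $s$, and let $\ell(s)$ be its size. Every block divisible by $s$ is a multiple of $B(s)$, and its size is a multiple of $\ell(s)$.

**Lemma 2.2.** *Let $m\ge16$, and let $s_1,\dots,s_k$ be distinct ordinary primes.*

1. *The product $s_1\cdots s_k$ lies in $\omega(S)$ if and only if it lies in $\omega(\widehat S)$, and if and only if some maximal torus has, for each $i$, a block divisible by $s_i$. This holds if $\sum\ell(s_i)<m$, and for $S=L_m(y)$ also if $\sum\ell(s_i)=m$.*
2. *If $s_1s_2\in\omega(S)$ and $\ell(s_1)+\ell(s_2)>m$, then $s_1\mid B(s_2)$ or $s_2\mid B(s_1)$.*
3. *If $s_1\mid B(s_2)$ and $s_2\cdots s_k\in\omega(S)$, then $s_1s_2\cdots s_k\in\omega(S)$.*
4. *If $\ell(s_1)\le m-2$, then $s_1$ is adjacent in $S$ to $v$ and, for $S=L_m(y)$, to every prime divisor of $y-1$.*

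*Proof.* Adjacency to $v$ follows from [21, Proposition 3.1]. The rest is read off from the tori. In (2), both primes divide one block. The larger of the two sizes exceeds $m/2$, so it is the size of that block. ∎

**Lemma 2.3.**

1. *A simple group $S$ with $t(S)\ge13$ is alternating or classical. If it is linear or unitary, then $t(S)=\lceil m/2\rceil$. If it is symplectic or orthogonal, then $t(S)\le(3m+5)/4$.*
2. *For $m\ge16$, the element orders of $\operatorname{Aut}L_m(y)$ do not exceed $2|y|^{m-1}$.*

*Proof.* See [22, Tables 1–4] and [10, Theorem 2.16]. ∎

**Lemma 2.4.** *Let $\rho$ be a coclique of $G$ with $|\rho|\ge3$. Every chief series of $G$ has a nonabelian simple factor $S$ such that at most one prime of $\rho$ divides $|G|/|S|$.*

*Proof.* Three distinct primes of $\rho$ cannot divide the orders of three distinct factors. Otherwise the Frattini argument, applied twice, gives a solvable subgroup of order divisible by all three, contrary to [12, Theorem 1].

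So some factor $S$ involves two primes of $\rho$, and it is then nonabelian and simple. If another factor $S'$ did too, then by the Schreier conjecture $G/(C_G(S)\cap C_G(S'))$ would contain $S\times S'$, and $\rho$ would not be a coclique.

Suppose that distinct $r,r'\in\rho$ divide $|G|/|S|$. They occur in distinct factors $Y,Y'$ other than $S$, so $\rho\cap\pi(S)=\{r,r'\}$. A third prime of $\rho$ occurs in a factor $Z\ne S,Y$. The factors $Y,S,Z$ now contradict the first paragraph. ∎

**Lemma 2.5.** *Let $M/N=S$ be a simple classical group of characteristic $v$ with $\operatorname{prk}S\ge16$, and let $r\in\pi(N)\setminus\{v\}$. Let $s,s'\in\pi(S)\setminus(\pi(N)\cup\{2,v\})$ be distinct, nonadjacent in $S$, and not both Fermat primes. Then $rs\in\omega(M)$ or $rs'\in\omega(M)$.*

*Proof.* We use the following fact [1, (36.2)]. Let an element $g$ of odd prime order act nontrivially on a $w$-group $Q$, where $w\neq|g|$ is a prime, and let $Q\langle g\rangle$ act faithfully on a vector space of characteristic other than $w$ and $|g|$. Then $g$ fixes a nonzero vector, unless $w=2$, $|g|$ is a Fermat prime and $Q$ is nonabelian.

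Let $P$ be a Sylow $r$-subgroup of $N$, and let $H\le N_M(P)$ be minimal subject to $HN=M$. Then $H$ is perfect, $H\cap N$ is nilpotent, and every proper normal subgroup of $H$ lies in $N$. Let $V\le Z(P)$ be an irreducible $H$-module. We may assume that it is nontrivial. Put $\overline H=H/C_H(V)$, and let $F$ be the image of $H\cap N$. Then $F$ is a nilpotent $r'$-group.

Suppose that a Sylow subgroup $Q$ of $F$ is not central in $\overline H$. Then elements of orders $s$ and $s'$ act nontrivially on $Q$, and the fact above applies to one of them.

Otherwise $\overline H$ is quasisimple, and $v\nmid|F|$ because the Schur multiplier of $S$ is a $v'$-group. By the order formulas, the primes of $\pi(S)$ dividing neither the order of the stabilizer of a singular point nor that of a maximal totally singular subspace all have the same block $B(\cdot)$. So they are pairwise adjacent, and we may assume that $s$ divides one of these two orders. An element of order $s$ then acts nontrivially on the corresponding unipotent radical $U$.

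If $v=2$ and $s$ is a Fermat prime, then $e(s,u)$ is a power of $2$, and we can take $U$ abelian. For nonunitary $S$, use the radical of the point stabilizer. For unitary $S$, use the center of the radical of the stabilizer of a maximal totally singular subspace. In every case $U$ lifts isomorphically to $\overline H$, and the fact applies. ∎

From now on $L=L_n(x)$, where $n\ge28$, $x=\varepsilon q$ and $q=p^f$. Put $d=(n,x-1)$ and $\widehat L=PGL_n(x)$. Let $\mu_{x-1}$ be the group of $(x-1)$th roots of unity in $\overline{\mathbb F}_p$.

Let $\Theta=\{\pm p^i\mid i\in\mathbb Z\}$. For $\theta\in\Theta$, let $\sigma_\theta$ raise matrix entries to the power $|\theta|$ and, if $\theta<0$, also take the inverse transpose. This identifies $\operatorname{Aut}L/\widehat L$ with $\Theta/\langle x\rangle$, a group of order $2f$, which is cyclic if $\varepsilon=-$. Every subgroup of $\Theta/\langle x\rangle$ not containing $-1$ is generated by an element $x_0\in\Theta$ with $x_0^k=x$, where $k$ is the order of the subgroup. A bar denotes the image of a matrix modulo scalars.

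**Lemma 2.6.** *Let $x_0\in\Theta$, $x_0^k=x$ and $\xi\in\mu_{x-1}$. Let $\mathcal C(\xi)$ be the coset of $L$ formed by the automorphisms $\sigma_{x_0}\overline Y$ with $Y\in GL_n(x)$, $\det Y=\xi$. Up to conjugacy in $PGL_n(\overline{\mathbb F}_p)$, the powers $g^k$ with $g\in\mathcal C(\xi)$ are exactly the elements $\overline Y_0$ with*
$$Y_0\in GL_n(x_0),\qquad\det Y_0=\xi^{(x-1)/(x_0-1)}.$$
*In particular, $|g|=k|\overline Y_0|$.*

*Proof.* This is Shintani descent, see [5, Lemmas 3.2 and 3.3]. The value of $\det Y_0$ determines $\xi$ up to an $(x_0-1)$th power, and such a factor is removed by conjugating $\sigma_{x_0}Y$ by an element of $GL_n(x)$. ∎

Let $a\ge5$, $a\ne6$. Put $e_a=fa$ if $\varepsilon=+$ or $4\mid a$. Otherwise put $e_a=2fa$ for odd $a$, and $e_a=fa/2$ for even $a$. A *marker of index $a$* is a prime in $R_{e_a}(p)$, and $r_a$ denotes such a prime. Markers exist by Lemma 2.1. They satisfy $e(r_a,x)=a$ and $r_a>e_a$, so they do not divide $|\operatorname{Out}L|=2fd$.

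For an integer $\rho$ prime to $p$, let $\Theta(\rho)$ consist of those $\theta\in\Theta$ that are congruent to a power of $x$ modulo $\rho$.

**Lemma 2.7.** *The group $\Theta(r_a)/\langle x\rangle$ is a cyclic $2$-group, and it contains $-1$ if and only if $a$ is even. Hence $\Theta(r_a)\cap\Theta(r_c)=\langle x\rangle$ if $a+c$ is odd.*

*If $a\ge10$ and $a\ne12$, then $\Theta(\rho_a)=\langle x\rangle$ for a number $\rho_a$ equal to $r_a$ or $r_ar'$, where $r'$ is a prime not dividing $2fd$ with $e(r',x)\in\{a,a/2\}$.*

*Proof.* Modulo $r_a$, the groups $\Theta$ and $\langle x\rangle$ have orders $\operatorname{lcm}(2,e_a)$ and $a$. So $|\Theta(r_a):\langle x\rangle|=2fa/\operatorname{lcm}(2,e_a)$. This number divides $4$, and is at most $2$ if $\varepsilon=+$. The first paragraph follows.

For even $a$, take $r'=r_{a/2}$. If $x^i\equiv-1\pmod{r_a}$, then $x^i\equiv1\pmod{r'}$, so $-1\notin\Theta(r_ar')$.

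For odd $a$, we have $\Theta(r_a)=\langle x\rangle$ unless $\varepsilon=+$ and $f$ is even. In that case the nontrivial class is that of $-\sqrt q$, and we take $r'\in R_{fa/2}(p)$. Modulo $r'$, the order of $q$ is odd and that of $-\sqrt q$ is even. ∎

An element $g\in L$ of order prime to $pd$ has a unique lift to $SL_n(x)$ of the same order. The eigenvalues of the lift split into orbits of $\lambda\mapsto\lambda^x$. If an automorphism of class $\theta$ centralizes $g$, then $\lambda\mapsto\lambda^\theta$ permutes these orbits. If it fixes the orbit of an eigenvalue of order $\rho$, then $\theta\in\Theta(\rho)$.

**Lemma 2.8.** *Let $n/3<a,c\le n$.*

1. *If $b$ is odd and $br_a\in\omega(\operatorname{Aut}L)$, then $br_a\in\omega(\widehat L)$.*
2. *Let $a\ne c$ and $a+c\in\{n-1,n\}$. If $p$ or $a+c$ is odd, then $pr_ar_c\notin\omega(\operatorname{Aut}L)$. If $c\ne12$ and $2a\ne3c$, then $pr_a\rho_c\notin\omega(\operatorname{Aut}L)$ for every $p$.*
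3. *If $a\ge n-8$, then every element of $\operatorname{Aut}L$ of order divisible by $\rho_a$ lies in $\widehat L$.*

*Proof.* (1) An element of order $r_a$ has at most two orbits of nontrivial eigenvalues. So the class $\theta$ of a centralizing automorphism satisfies $\theta^2\in\Theta(r_a)$, and is a $2$-element.

(2) Neither of $a,c$ divides the other, so $\operatorname{lcm}(a,c)\ge3\min(a,c)>n$. Hence an element of order $r_ar_c$ or $r_a\rho_c$ has one orbit of length $a$, one of length $c$, and at most one further eigenvalue. In the second case $c/2\nmid a$, so the orbit of length $c$ consists of eigenvalues of order $\rho_c$.

The element is regular semisimple, so its centralizer in $\widehat L$ is a $p'$-group. The image of its centralizer in $\Theta/\langle x\rangle$ lies in $(\Theta(r_a)\cap\Theta(r_c))/\langle x\rangle$, and in the second case also in $\Theta(\rho_c)/\langle x\rangle$. Apply Lemma 2.7.

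(3) Since $n-a<a/2$, an element of order $\rho_a$ has just one orbit of nontrivial eigenvalues. Apply Lemma 2.7. ∎

## 3. The structure of groups with spectrum between $\omega(L)$ and $\omega(\operatorname{Aut}L)$

In this section and the next, $\omega(L)\subseteq\omega(G)\subseteq\omega(\operatorname{Aut}L)$.

Let $I$ be the set of integers $a$ with $n/3<a\le n$. Call $a\in I$ *medium* if $a\le n/2$, and *large* otherwise, and apply the same words to markers. There are at least five medium indices and at least fourteen large ones.

A product of distinct markers lies in $\omega(G)$ if and only if it lies in $\omega(L)$. So Lemma 2.2 gives the following for distinct $a,b,c\in I$:
$$r_ar_c\in\omega(G)\iff a+c\le n\ \text{ or }\ a/c\in\{2,1/2\};\qquad r_ar_br_c\notin\omega(G).\tag{3.1}$$
In particular, large markers, one for each index, form a coclique. Every marker with index in $I$ is nonadjacent to at least nine members of this coclique.

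Apply Lemma 2.4 to this coclique and a fixed chief series. Let $S$ be the resulting factor and put $N=C_G(S)$, so that
$$S\le\overline G=G/N\le\operatorname{Aut}S.$$
Changing two of the markers does not change $S$, since most of the others divide $|S|$ but not $|G|/|S|$. Hence *at most one large index has a marker dividing $|G|/|S|$*. It follows that $t(S)\ge\lceil n/2\rceil-1\ge13$.

**Lemma 3.1.** *The group $S$ is classical.*

*Proof.* By Lemma 2.3, we need only exclude $S=A_m$. At most one large index has a marker not exceeding $m/2$, because two such markers would be adjacent. The interval $(n/2,n]$ contains at least three primes [17]. So there is a prime $c\ge17$ in it such that all markers of index $c$ exceed $m/2$ and none divides $|G|/|S|$. Then $k_{e_c}(p)\in\omega(S)$, so this number is a prime not exceeding $m$. With $g=\varphi(f)$, Lemma 2.1 gives
$$m>p^{g(c-1)}/(2fc).$$

On the other hand, $A_m$ has an element of order $p^i$ whenever $p^i\le m-2$, while $\exp_p(G)\le2fp(n-1)$. So $m\le2fp^2(n-1)+1<4fp^2c$. Hence
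$$2^{g(c-1)-2}<8f^2c^2\le32g^4c^2,$$
which is false for $g\ge1$ and $c\ge17$. ∎

Let $S$ be defined over a field of order $u=v^{f'}$, and let $m=\operatorname{prk}S$. By Lemma 2.3, $m\ge n-3$ if $S$ is linear or unitary, and $m\ge(2n-9)/3$ otherwise. In particular, $m\ge16$. The exponent of $\operatorname{Aut}S/\widehat S$ divides $2f'$. Therefore:

> (3.2) If $g\in\overline G$, then $g^{2f'}\in\widehat S$, and the order of $g^{2f'}$ is divisible by every odd prime $s$ such that $(|g|)_s\nmid f'$.

**Lemma 3.2.** *No marker with index in $I$ lies in $\pi(N)\cup\{v\}$. The markers $r_a$, $a\in I$, can be chosen so that the following hold.*

1. *The number $w_a=(x^a-1)_{r_a}$ does not divide $f'$.*
2. *Each $r_a$ is ordinary for $S$, and a product of distinct $r_a$ lies in $\omega(S)$ if and only if it lies in $\omega(G)$.*

*Proof.* A marker with index in $I$ is nonadjacent to at least eight large markers of distinct indices that do not divide $|G|/|S|$. At most one of these is a Fermat prime, since the index of a Fermat prime is a power of $2$. Blocks of sizes $m-1$ and $m$ account for at most three values of $B(\cdot)$. So Lemma 2.2(4) shows that the marker is not $v$ and, if $S=L_m(y)$, does not divide $y-1$. By Lemma 2.5, it does not divide $|N|$.

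The group $S$ has an element of order greater than $u^{m'}/2$, where $m'=m-2$ if $S$ is linear or unitary and $m'=m-1$ otherwise. In both cases $m'\ge(2n-12)/3$. By Lemma 2.3(2), $2^{f'm'}<4q^{n-1}\le q^{n+1}$. Since $n\ge28$, this gives $f'<2\log_2q$.

For $a\in I$, we have $e_a=f\nu$ with $\nu\ge5$ and $\varphi(\nu)\ge4$. If $p\le5$, then $k_{e_a}(p)>5f>2\log_2q$. If $p\ge7$, then
$$k_{e_a}(p)>p^{2\varphi(f)}\ge p\cdot7^{\varphi(f)}>2\log_2q.$$
So $k_{e_a}(p)\nmid f'$, and we can achieve (1).

If a product of distinct $r_a$ lies in $\omega(G)$, then the product of the corresponding $w_a$ lies in $\omega(L)$. Being prime to $|N|$, it lies in $\omega(\overline G)$. Now (2) follows from (3.2) and Lemma 2.2(1). ∎

We fix such markers, and write $\ell_a$ for the size $\ell(r_a)$ computed in $S$.

**Lemma 3.3.** *Every prime in $\pi(N)\setminus\{v\}$ divides $2(q^2-1)$. If $S$ is linear or unitary, then $v$ divides $2p(q^2-1)$ or lies in $R_3(x)$.*

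*Proof.* By Lemma 2.5, a prime $r\in\pi(N)\setminus\{v\}$ is adjacent in $G$ to all large markers except at most one. If $r$ is odd, the same is true in $\widehat L$ by Lemma 2.8(1). But in $\widehat L$ the prime $p$ is adjacent to neither $r_n$ nor $r_{n-1}$, and a prime with $e(r,x)\ge3$ is adjacent to at most one of $r_n,r_{n-1},r_{n-2}$.

If $S$ is linear or unitary, then $v$ is adjacent to all large markers except at most two. A prime $r$ with $e(r,x)\ge4$ is adjacent in $\widehat L$ to at most one of $r_n,\dots,r_{n-3}$. This gives the second claim. ∎

## 4. Proof of Theorem 2

Define $\kappa$ by $n\in\{2\kappa+1,2\kappa+2\}$. Then $\kappa\ge13$ and $\kappa-3>n/3$.

**Lemma 4.1.** *If $a,c\in I$ are distinct and $a\le\kappa+3$, then $r_c\nmid B(r_a)$. The blocks $B(r_a)$, $a\in I$, are pairwise distinct.*

*Proof.* The marker $r_a$ is adjacent to at least two other markers: to the other medium ones if $a$ is medium, and to $r_{\kappa-2}$ and $r_{\kappa-3}$ otherwise. Choose such a neighbor $r_b\ne r_c$. If $r_c\mid B(r_a)$, then $r_ar_br_c\in\omega(S)$ by Lemma 2.2(3), contrary to (3.1).

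Two markers with the same block are adjacent, so one of them is medium. The second claim therefore follows from the first. ∎

**Lemma 4.2.** *The group $S$ is linear or unitary.*

*Proof.* Assume not. There are two blocks of each size, so no three markers have the same size. If three markers had sizes at most $m/3$, their total size would be less than $m$, contrary to (3.1). Hence there are three medium indices $a$ with $\ell_a>m/3$.

Let $a$ be one of them. Then $r_ar_{2a}\in\omega(S)$. Suppose that $\ell_a+\ell_{2a}>m$. By Lemmas 2.2(2) and 4.1, $r_a\mid B(r_{2a})$, so $\ell_{2a}\in\{\ell_a,2\ell_a\}$. In the first case the two blocks coincide, which is impossible. In the second, $B(r_{2a})=u^{2\ell_a}+1$ is prime to $r_a$, which is also impossible. Thus $\ell_a+\ell_{2a}\le m$.

If $c$ is another of the three indices, then $r_cr_{2a}\notin\omega(S)$. So $\ell_c+\ell_{2a}\ge m$, and hence $\ell_c\ge\ell_a$. By symmetry the three sizes are equal, a contradiction. ∎

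From now on $S=L_m(y)$, where $y=\pm u$. Thus $\ell_a=e(r_a,y)$, and these numbers are pairwise distinct.

**Lemma 4.3.** *We have $m\le2\kappa+2$.*

*Proof.* Assume that $m\ge2\kappa+3$. If $m/2<j\le m$, then $j\ge15$, and every $s\in R_j(y)$ satisfies $s>j>n/2$. Call such a $j$ *good* if $R_j(y)$ contains a prime $s_j\in\pi(L)$ not dividing $p(q^2-1)$, and *bad* otherwise.

Let $j$ be good, $s=s_j$ and $i=e(s,x)\ge3$. By Lemma 2.6, an $s$-element of $\operatorname{Aut}L$ has order $k|\overline Y_0|$, where $k$ is a power of $s$ and $x_0^k=x$. Since $x_0\equiv x\pmod s$ and $is>n$, this order is at most $k(x_0^i-1)_s=(x^i-1)_s$. Therefore
$$(x^i-1)_s\ge(y^j-1)_s>(f')_s.$$
Also $s\nmid|N|$ by Lemma 3.3.

If two of the primes $s_j$ were adjacent in $L$, the product of the corresponding numbers $(x^i-1)_s$ would lie in $\omega(\overline G)$. By (3.2), the primes would be adjacent in $\widehat S$, which they are not. So there are at most $t(L)=\kappa+1$ good numbers. Hence the number $z$ of bad ones satisfies
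$$z\ge1,\qquad m\le n+1+2z.$$

Let $j$ be bad and $s\in R_j(y)$. Then $s$ divides $fp(q^2-1)$, so $q\ge s-1\ge j$. In particular, $q\ge16$ and $q>n/2$. Since $s^2>n$, the number $\exp_s(\operatorname{Aut}L)$ is at most $(fp(q^2-1))_s$ if $s>n$, and at most $s$ times this if $s\le n$. The inequality $s\le n$ forces $s=j+1$. Let $Z_j$ be the largest divisor of $fp(q^2-1)$ composed of primes in $R_j(y)$. We obtain
$$k_j(y)\le Z_j^2,\qquad k_j(y)\le(j+1)Z_j,\qquad\prod_{j\text{ bad}}Z_j\le fp(q^2-1)<q^3.\tag{4.1}$$

Choose $b\in\{n-1,n\}$ not divisible by $3$, and let $w$ be the largest divisor of $x^b-1$ prime to $q^2-1$. Then $w\in\omega(L)$ and
$$w\ge\frac{|x^b-1|}{b(q^2-1)}>\frac{q^{n-3}}{n}>\frac{q^{n-4}}2.$$
By Lemma 3.3, $w$ is prime to $|N|$. So $w\le2u^{m-1}$ by Lemma 2.3(2). Hence $q^{n-4}<u^{m+1}$, and $n\ge28$ yields
$$q<u^{(15+z)/12}.\tag{4.2}$$

For $j\ge15$ we have $\varphi(j)\ge8$, except that $\varphi(18)=6$. By (4.1) and Lemma 2.1, $Z_j>u^{\varphi(j)/4}$. So $2z-1/2<(15+z)/4$, that is, $z\le2$. Now (4.2) and $q\ge16$ give $u\ge8$, and $u\ge9$ if $z=1$.

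Let $r$ be the largest prime divisor of a bad $j$. Then $r(j+1)\le57\cdot8^{\varphi(j)-6}$. This is an equality for $j=18$, and otherwise follows from $r\le\varphi(j)+1$ and $j\le2\varphi(j)^2$. By (4.1) and Lemma 2.1,
$$Z_j>(u-1)u^5/57.$$
If $z=2$, then $\prod Z_j>u^6>q^3$. If $z=1$, then $Z_j>u^4>q^3$. Both contradict (4.1). ∎

Let $W=\{\kappa-2,\dots,\kappa+3\}$. This set is invariant under $a\mapsto2\kappa+1-a$.

**Lemma 4.4.** *If $a,c\in W$ are distinct and $a+c\le n$, then $\ell_a+\ell_c\le m$. Moreover, $\ell_a\in\{a,a+1\}$ for $a\in W$, and $\ell_a=a$ for $a\in\{\kappa-2,\kappa-1,\kappa\}$.*

*Proof.* The first claim follows from Lemmas 2.2(2) and 4.1.

Let $a\in W$. By (3.1), $r_a$ is nonadjacent to the $a-1$ markers $r_c$ with $n-a<c\le n$ and $a\nmid c$. Their sizes are distinct, lie in $(m-\ell_a,m]$, and are not multiples of $\ell_a$. So $\ell_a\ge a$.

Taking $c=2\kappa+1-a$, we get $\ell_a\le m-c\le a+1$. If $\ell_a=a+1$ for some $a\le\kappa$, then distinctness gives $\ell_c=c+1$ for all $c\ge a$ in $W$. Then $\ell_\kappa+\ell_{\kappa+1}>m$, a contradiction. ∎

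**Lemma 4.5.** *We have $v=p$.*

*Proof.* Assume that $v\ne p$. By Lemma 2.8(2),
$$pr_ar_c\notin\omega(G)\quad\text{for }a\in W,\ c=2\kappa+1-a.\tag{4.3}$$

Let $p=2$. Choose an even $a\in\{\kappa-1,\kappa\}$, and let $c=2\kappa+1-a$. A torus with blocks of sizes $\ell_a=a$ and $\ell_c$ meets $S$ in a subgroup of order divisible by
$$\frac{y^a-1}{y-1}\cdot\frac{y^{\ell_c}-1}{(m,y-1)}.$$
This number is divisible by $2r_ar_c$, contrary to (4.3). So $p$ is odd, and $p\nmid|N|$ by Lemma 3.3.

Let $p\mid y-1$, and put $a=\kappa-1$. Both indices $c\in\{n-\kappa,n-\kappa+1\}$ satisfy $\ell_a+\ell_c\le m$, and for one of them the inequality is strict. A torus with three blocks then gives $pr_ar_c\in\omega(S)$. As $a+c\in\{n-1,n\}$, this contradicts Lemma 2.8(2).

Thus $p$ is ordinary for $S$. By (4.3) and Lemma 2.2(3), $e(p,y)$ divides none of the numbers $\ell_a$, $a\in W$. Three of them are consecutive integers, so $e(p,y)\ge4$.

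Let $(a,c)$ be either of the pairs $(\kappa,\kappa-1)$ and $(\kappa+1,\kappa-2)$. Since $3(\kappa-2)>m$, a torus of order divisible by $r_ar_c$ has one block of size exactly $\ell_a$ and another of size exactly $\ell_c$. Its remaining blocks have total size at most $m-(2\kappa-1)\le3$. Hence $pr_ar_c\notin\omega(\widehat S)$.

However, $a+c\le n-2$, so $pw_aw_c\in\omega(L)$. Thus $\overline G$ has an element of this order. By (3.2), its $p$-part $\phi$ lies outside $\widehat S$ and centralizes an element of order $r_a$ in $\widehat S$. By [4, Proposition 4.9.1], $\phi$ is a field automorphism and $C_{\widehat S}(\phi)\simeq PGL_m(y_0)$, where $y_0^p=y$.

So $e(r_a,y_0)\le m$. This order is $\ell_a$ or $p\ell_a$, and $p\ell_a>m$. Therefore $e(r_a,y_0)=\ell_a$ for both $a=\kappa$ and $a=\kappa+1$. Since $\ell_\kappa+\ell_{\kappa+1}\le m$, the group $C_S(\phi)$ has an element of order $r_\kappa r_{\kappa+1}$. This contradicts (4.3). ∎

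**Lemma 4.6.** *We have $S\simeq L$.*

*Proof.* Now $y\in\Theta$. For $a=\kappa-1,\kappa$, both $x$ and $y$ have order $a$ modulo $r_a$. So $y\in\Theta(r_{\kappa-1})\cap\Theta(r_\kappa)=\langle x\rangle$, say $y=x^i$ with $i\ge1$.

A marker of index $im$ divides $|S|$, hence $|\operatorname{Aut}L|$, hence $|L|$. So $im\le n$, and $m\ge n-3$ gives $i=1$. Finally, $r_n\in\pi(S)$ gives $m\ge n$. ∎

By Lemma 3.3, every prime in $\pi(N)$ now divides $p(q^2-1)$.

**Lemma 4.7.** *Let $r\in\pi(N)$, $H\le G$, and let $V$ be an $H$-invariant elementary abelian $r$-section of $G$. Then $\overline H=H/C_H(V)$ is not a quasisimple group with simple quotient $L$.*

*Proof.* Assume the contrary. Then $\overline H$ is a quotient of $SL_n(x)$. It suffices to find $\bar g\in\overline H$, of order $o$ say, such that $ro\notin\omega(\operatorname{Aut}L)$ and the operator $T=1+\bar g+\dots+\bar g^{o-1}$ is nonzero on $V$. Indeed, let $g\in H$ be a preimage and $Tw\ne0$. Then $(wg)^o=(Tw)g^o$, where $g^o$ centralizes $V$. So the order of $g$ or of $wg$ is divisible by $ro$.

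*Case $r\ne p$.* Let $a$ be the largest integer not exceeding $n-3$ that is divisible by $4$ if $r=2$, by $6$ if $r=3$, and by $2$ otherwise. Then $n-a$ is at most $6$, $8$, $4$, respectively. As $r\mid q^2-1$, we have
$$(x^i-1)_r\le(x^a-1)_r\quad\text{for all }i\le n-a.$$
By Lemma 2.8(3) and the description of tori, $r(q^a-1)\notin\omega(\operatorname{Aut}L)$.

The group $SL_n(x)$ contains a Frobenius group $\mathbb F_{q^a}\rtimes\mathbb F_{q^a}^*$. To see this, take the affine Singer group in $GL_{a+1}(q)$ if $\varepsilon=+$, or in $GL_{a/2+1}(q^2)$ acting on a totally singular subspace if $\varepsilon=-$, and correct the determinant on the remaining coordinates. This group embeds in $\overline H$. Its complement permutes the nontrivial characters of its kernel regularly. So, after extending scalars, $V$ contains a regular module for the complement. A generator of the complement is the required $\bar g$.

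*Case $r=p$.* Let $a$ be the least even number greater than $(n-1)/2$, except that $a=18$ if $n=29$. Put $c=n-1-a$. Then $n/3<c<a$, $c\ne12$ and $2a\ne3c$. Take
$$g=\operatorname{diag}(g_a,g_c,1)\in SL_n(x),$$
where $g_a\in SL_a(x)$ and $g_c\in SL_c(x)$ have orders $r_a$ and $\rho_c$. By Lemma 2.8(2), $p|g|\notin\omega(\operatorname{Aut}L)$.

The eigenvalues of $g_a$ come in inverse pairs, and those of $g_c$ have product $1$. So for each $i$ with $0\le i\le n$, some $i$ eigenvalues of $g$ have product $1$. That is, $g$ has eigenvalue $1$ on every exterior power of the natural module.

By [16], a restricted irreducible module for $SL_n(\overline{\mathbb F}_p)$ has the same set of weights as its counterpart in characteristic $0$. This set contains all weights of some exterior power. By Steinberg's restriction and tensor product theorems, $g$ has eigenvalue $1$ on every irreducible $\overline{\mathbb F}_pSL_n(x)$-module. Since $p\nmid|g|$, its image $\bar g$ is as required. ∎

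We now complete the proof of Theorem 2. Let $M$ be the preimage of $S$ in $G$, let $P$ be a Sylow subgroup of $N$, and let $H\le N_M(P)$ be minimal subject to $HN=M$. Then $H$ is perfect and $F=H\cap N$ is nilpotent.

By the three subgroups lemma, $F_0=[F,H]$ satisfies $[F_0,H]=F_0$. If $F_0\ne1$, then $H$ induces $L$ on a chief factor $F_0/F_1$, contrary to Lemma 4.7. So $H$ is quasisimple. By Lemma 4.7 again, $H$ centralizes every chief factor of $PH$ inside $P$. Being perfect, $H$ centralizes $P$.

It follows that $C_M(X)N=M$ for every chief factor $X$ of $G$ inside $N$. This is clear if $X$ is abelian. If $X$ is nonabelian, take $P$ to be a Sylow $2$-subgroup. Then $H$ normalizes each simple factor of $X$ and, by the Schreier conjecture, induces on it inner automorphisms centralizing a Sylow $2$-subgroup. The centralizer of a Sylow $2$-subgroup is solvable, so $H$ centralizes $X$.

Let $E$ be the smallest normal subgroup of $G$ with $EN=M$. It exists and is perfect, because the commutator of two such subgroups is again one. Since $E$ centralizes all chief factors inside $N$, the group $E/C_E(N)$ is nilpotent, hence trivial. So $E$ is quasisimple, $E/Z(E)\simeq L$ and $C_G(E)=N$.

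Finally, suppose that $\omega(G)\subseteq\omega(A)$, and let $g\in N$. For $b\in\{n-1,n\}$ we have $|g|\rho_b\in\omega(A)$. By Lemma 2.8(3), an element of this order lies in $A_0$. It also lies in a maximal torus $T_b$ of $\widehat L$, where
$$|T_{n-1}|=|x^{n-1}-1|,\qquad|T_n|=|x^n-1|/|x-1|.$$
The greatest common divisor of these two orders is $d$, and $|T_b\cap A_0|=|T_b|d_A/d$. So $|g|$ divides $d_A$. Theorem 2 is proved.

## 5. Proof of Theorem 1

Let $\Gamma=A/A_0\le\Theta/\langle x\rangle$. For a prime $r\mid d_A$, define $\Delta_r\le\Gamma$ as follows. If $r$ is odd and $\Gamma$ is noncyclic, then $\Delta_r$ consists of the $2$-elements of $\Gamma$ congruent to $1$ modulo $r$. Otherwise $\Delta_r=1$. Since $-1\notin\Delta_r$, this group is cyclic. If $p=2$, then $c_r=|\Delta_r|$.

Call a prime $r\mid d_A$ *suitable* if either $n-1$ is not a power of $p$, or $n=p^t+1$ and $c_rrp^{t+1}\in\omega(A)$. We show that a suitable prime gives $h(A)=\infty$, and that without one every group isospectral to $A$ is almost simple with socle $L$.

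**Lemma 5.1.** *If $r$ is suitable, then $h(A)=\infty$.*

*Proof.* The group $\Gamma/O_r(\Gamma)\Delta_r$ is cyclic of order prime to $r$. So it acts fixed-point-freely on $\mathbb F_r$-spaces $V$ of arbitrarily large dimension. We claim that $\omega(V\rtimes A)=\omega(A)$.

If $g\in A$ acts nontrivially on $V$, then all elements of $Vg$ are conjugate to $g$. Otherwise their orders divide $\operatorname{lcm}(r,|g|)$. So we must prove that $r|g|\in\omega(A)$ for every $r'$-element $g$ with image in $\Delta_r$.

Replacing $g$ by another generator of $\langle g\rangle$, we may assume that its image is $x_0$, where $x_0^k=x$, $x_0\equiv1\pmod r$ and $k$ divides $|\Delta_r|$. In the notation of Lemma 2.6, $g\in\mathcal C(\xi)$ and $|g|=k|\overline Y_0|$.

Since $r\nmid k$, the groups $\mu_{x-1}$ and $\mu_{x_0-1}$ have the same Sylow $r$-subgroup $\mu$, and raising to the power $(x-1)/(x_0-1)$ is an automorphism of $\mu$. Put $\Omega=\{\zeta\in\mu\mid\zeta^r\in\mu^n\}$. As $r\mid d_A$, the cosets $\mathcal C(\xi\zeta)$ with $\zeta\in\Omega$ lie in $A$. So it suffices to find $Y_1\in GL_n(x_0)$ such that
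$$\det Y_1\in\Omega\det Y_0\quad\text{and}\quad r|\overline Y_0|\text{ divides }|\overline Y_1|.$$

Decompose $Y_0$ into pieces, the $i$th of which has one orbit of $a_i$ eigenvalues, each with one Jordan block of size $b_i$. The centralizer of $Y_0$ contains a product of cyclic groups of orders $|x_0^{a_i}-1|$, and this product contains the scalars. If there are at least two pieces, or if $r\mid a_1$, then it contains an $r$-element $Z$ with $|\overline Z|=r$. We take $Y_1=Y_0Z$.

Suppose that there is one piece, so that $n=ab$ with $r\nmid a$. Then $b\ge2$. Let $J_b$ denote a regular unipotent element of $GL_b(x_0)$, and let $C_a\in GL_a(x_0)$ have order $|x_0^a-1|$. The order of $\overline Y_0$ divides $|J_b|(x_0^a-1)/(x_0-1)$.

- If $a\ge2$, then $a+b<n$. Take $Y_1=\operatorname{diag}(J_b,C_a,1,\dots,1,\eta)$, with $\eta$ chosen to give the determinant of $Y_0$.
- If $a=1$, then $Y_0=\lambda J_n$. Unless $n-1$ is a power of $p$, take $Y_1=\lambda\operatorname{diag}(J_{n-1},\zeta)$ with $\zeta$ of order $r$.

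It remains to show that $krp^{t+1}\in\omega(A)$ when $n=p^t+1$ and $g^k$ is regular unipotent. If $k=1$ or $p=2$, this follows from the suitability of $r$. So let $k>1$, and let $p$ be odd. Then $r$ is odd and $n$ is even, so $r\le n/2$.

Suppose that $p$ divides $|\Gamma|$. Then $\Gamma$ contains an element $x_1$ with $x_1^{kp}=x$. Put $i=e(r,x_1)<n/2$. The matrices
$$\operatorname{diag}(J_{p^{t-1}+1},C_i,1,\dots,1,\eta)\in GL_n(x_1)$$
have all possible determinants, and their orders modulo scalars are divisible by $rp^t$. Lemma 2.6 gives $kp\cdot rp^t\in\omega(A)$.

Suppose that $p\nmid|\Gamma|$. Since $rp^{t+1}\in\omega(A)$, some $\phi\in A$ of order $r$ centralizes a regular unipotent element. The centralizer of such an element in $\widehat L$ is a $p$-group, so $\phi\notin\widehat L$.

Let $\mathcal U$ be the set of $A_0$-classes of regular unipotent elements. The cyclic group $\widehat L/A_0$ acts regularly on $\mathcal U$, and $\Gamma$ acts by affine maps. The images of $g$ and $\phi$ commute, and each has a fixed point. Write $\mathcal U$ as the product of its primary components. On the $s$-component, the fixed points of either image form a set of $s$-power size. If $s\ne r$, the $r$-element fixes a fixed point of the $2$-element. If $s=r$, the $2$-element fixes a fixed point of the $r$-element.

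So the two images fix a common class. The centralizer in $A$ of an element of this class has order divisible by $kr$ and contains an element whose image in $\Gamma$ has order $kr$. Hence $krp^{t+1}\in\omega(A)$. ∎

The factor $c_r$ requires one more observation.

**Lemma 5.2.** *Let $p=2$, $\varepsilon=+$, and let $n$ be odd. Let $\gamma\in\Theta/\langle x\rangle$ have $2$-power order $k$, where either $\gamma=-1$, or $\gamma=x_0$ with $x_0^k=x$. Put $s=r_{n-1}$ in the first case. In the second, let $s$ be a marker of index $n$ for $L_n(x_0)$.*

1. *If $L\le B\le\operatorname{Aut}L$ and the image of $B$ contains $\gamma$, then $ks\in\omega(B)$. In the second case also $k\exp_2(L)\in\omega(B)$.*
2. *The image of any element of order $ks$ in $\operatorname{Aut}L$ generates $\langle\gamma\rangle$.*
3. *If $ksr\in\omega(\operatorname{Aut}L)$ for a prime $r\mid d$, then $\gamma=x_0$ and $x_0\equiv1\pmod r$.*

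*Proof.* The involutions with image $-1$ are conjugate under $\widehat L$, and their centralizers in $\widehat L$ are isomorphic to $Sp_{n-1}(q)$, see [4, Proposition 4.9.2]. Since $d$ is odd, Sylow's theorem shows that $B$ contains a conjugate of $L\langle\sigma_\gamma\rangle$. This and Lemma 2.6 give (1).

In both cases $s\nmid2fd$, and an element of order $s$ has one orbit of nontrivial eigenvalues. Its centralizer in $\widehat L$ is a torus of odd order. Moreover, $\Theta(s)/\langle x\rangle$ is a cyclic $2$-group containing $\gamma$. This follows from Lemma 2.7, applied in the second case to $L_n(x_0)$: there $x$ and $x_0$ generate the same group modulo $s$, and $-1\notin\Theta(s)$. Hence the image of an element of order $ks$ or $ksr$ generates $\langle\gamma\rangle$, which proves (2).

In (3), if $\gamma=-1$, then $sr\in\omega(Sp_{n-1}(q))$. So $r$ divides $q^{(n-1)/2}+1$, which is impossible because $r$ is odd and divides $q-1$. If $\gamma=x_0$, then $sr\in\omega(PGL_n(x_0))$ by Lemma 2.6. So $r$ divides both $x_0^n-1$ and $x_0^k-1$, and $(n,k)=1$. ∎

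**Lemma 5.3.** *If $G$ is isospectral to $A$ and is not almost simple with socle $L$, then a suitable prime exists.*

*Proof.* Let $E$ be as in Theorem 2. Then $N=C_G(E)\ne1$, and any $r\in\pi(N)$ divides $d_A$. Also $r\exp_p(L)\in\omega(G)$. So $r$ is suitable, except possibly when $p=2$, $n=2^t+1$ and $\Gamma$ is noncyclic. Consider this case. Then $\varepsilon=+$, and $|N|$ is odd.

The group $O_2(\Gamma)$ is generated by $-1$ and a root of $x$. The corresponding numbers $ks$ from Lemma 5.2 lie in $\omega(A)$ and are prime to $|N|$, so they lie in $\omega(G/N)$. Hence the image $\Gamma'$ of $G$ in $\Theta/\langle x\rangle$ contains $O_2(\Gamma)$.

By the Frattini argument, some Sylow $2$-subgroup $T$ of $G$ normalizes a Sylow $r$-subgroup $R$ of $N$. So $ET/E\simeq O_2(\Gamma')$ acts on $\Omega_1(Z(R))$. Let $\Delta$ be the kernel of $O_2(\Gamma)$ on an irreducible $O_2(\Gamma)$-submodule. Then $O_2(\Gamma)/\Delta$ is cyclic, and the preimage of $\Delta$ in $ET$ centralizes an element of order $r$.

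By Lemma 5.2(1) and (3), $-1\notin\Delta$ and $\Delta=\langle x_0\rangle\le\Delta_r$. A proper subgroup of the cyclic group $\Delta_r$ lies in the Frattini subgroup of the noncyclic group $O_2(\Gamma)$, and so cannot have a cyclic quotient. Hence $\Delta=\Delta_r$. Lemma 5.2(1) now gives $c_rr\,2^{t+1}\in\omega(G)=\omega(A)$. ∎

There are only finitely many almost simple groups with socle $L$. Hence Theorem 1 follows from Lemmas 5.1 and 5.3.
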